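\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Range}

\title{Affine morphisms and the fusion algebra, by unrolling the annulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Das, Ghosh and Gupta which identifies the $*$-algebra of level zero affine morphisms over the planar algebra of a finite index subfactor with the fusion algebra. No assumption of finite depth, irreducibility or extremality is made. The analysis of affine isotopy by local moves is replaced by one observation in the universal cover of the annulus: if two tangles have the same closure, then all their large powers are of the form $WU$ and $UW$.
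\end{abstract}

\maketitle

\section{Introduction}
Jones' planar algebras \cite{Jon99} encode the standard invariant of a subfactor by pictures in a disc. Drawing the same pictures in an annulus leads to the annular and affine categories of \cite{Jon01, JR06, Gho11}. The first structural result on the affine category of a general subfactor planar algebra that we are concerned with is due to Das, Ghosh and Gupta \cite[Theorem 3.1]{DGG16}:

\smallskip
\noindent{\em The affine morphisms with no strings on the boundary form a $*$-algebra isomorphic to the fusion algebra of the subfactor.}
\smallskip

\noindent It underlies their study of weight zero affine modules, and it led to the trace with which they related affine modules to the Drinfeld center in \cite{DGG14b}. The purpose of this note is to simplify its proof.

The difficulty lies in a single point. Cutting an annular picture open gives an endomorphism of a bimodule, and one has to show that its traces on the multiplicity spaces do not depend on the cut. Two cuts may intersect in a complicated way. In \cite[Lemma 3.7]{DGG16} they are joined by a finite sequence of local moves, for whose existence the reader is referred to an adaptation of \cite[Proposition 2.8]{Gho06}. The gluing theorems of skein theory deal with the same point by breaking an isotopy into isotopies of small support (cf.\ \cite[Corollary 1.3]{EK71}) and moving each of them off the cut; see \cite[Section 4.3]{HSS26} for a recent instance. A related invariance theorem for diagrams on a cylinder is proved in \cite[Appendix A]{PS13}. For the annular algebras of Ghosh and C.~Jones, the isomorphism with the fusion algebra is immediate \cite[Proposition 3.1]{GJ16}. However, those algebras are defined as direct sums over irreducible objects, and the same point arises when one identifies them with pictures modulo isotopy.

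We do not move one cut to the other. In the universal cover of the annulus, any two cuts have disjoint lifts, by compactness. This shows at once that large powers of the two endomorphisms have the same traces, and the trace of a matrix is determined by those of its large powers. So we need no list of moves, no general position for a pair of cuts or for an isotopy, and no decomposition of isotopies.

The idea of comparing disjoint lifts in an infinite cyclic cover is borrowed from TQFT. Turaev and Viro used it, strengthening an observation of Walker, to construct what is now called the Turaev-Viro module; see Gilmer's account \cite[Theorem 1.1]{Gil97}. Its algebraic counterpart is Williams' shift equivalence \cite{Wil73}. Our contribution is to notice that this weak form of invariance suffices for the theorem above; we have not seen it used for this purpose. The spanning set and the isomorphism itself are those of \cite{DGG16}.

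The note is arranged as follows. Section \ref{prelim} fixes notation and recalls the definitions. Section \ref{mt} contains the theorem and its proof in three parts: a spanning set, the unrolling argument, and the verification of the $*$-algebra structure. No result of \cite{DGG16} is used. We close with a question about higher levels.

\section{Preliminaries}\label{prelim}

\subsection{Notation for tangles}
The letters $\e,\eta,\nu$ denote signs, with $+$ for unshaded and $-$ for shaded. Let $\N_{\e,\eta}$ be the set of even non-negative integers if $\e=\eta$, and of odd ones otherwise.

Given a planar algebra $P$ and $k,l\in\N_{\e,\eta}$, let $\T_\eta(k,l)$ be the set of $P$-labelled tangles drawn in a rectangle with $k$ endpoints at the bottom and $l$ at the top. The left side is the distinguished boundary component and has shading $\eta$, so the right side has shading $\e$. The value of such a tangle $T$ is denoted by $P_T$. We write $WU$ for $W$ stacked on top of $U$, and $S\otimes T$ for $S$ placed to the left of $T$. For $k\in\N_{\e,\eta}$, rotation by a half turn induces a linear bijection $\rho:P_{\eta k}\to P_{\e k}$ which reverses products.

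As usual, a tangle may be drawn on any closed topological disc in the plane. Pictures which differ by an orientation preserving homeomorphism (respecting labels, shading and distinguished components) represent the same tangle, by the Schoenflies theorem and Alexander's trick.

\subsection{Planar algebras and bimodules}
From now on, $N\subset M$ is a finite index inclusion of $II_1$ factors and $P$ is its planar algebra. Put $X_+=N$ and $X_-=M$. Let $H_{\eta k}$ be the relative tensor product of $k$ alternating factors ${}_NL^2(M)_M$ and ${}_ML^2(M)_N$ on which $X_\eta$ acts from the left, with $H_{\eta 0}=L^2(X_\eta)$.

For $k\in\N_{\e,\eta}$, the $X_\eta$-$X_\e$-bimodule $H_{\eta k}$ is a finite direct sum of irreducibles. Let $V_{\e,\eta}$ be the set of isomorphism classes of the irreducibles which occur for some $k$. Equivalently, these are the irreducible $X_\eta$-$X_\e$-subbimodules of the spaces $L^2(M_j)$ of the Jones tower. We use the same letter for a class and a fixed representative. For a finite direct sum $K$ of such bimodules, put
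\[
[K]:=\sum_{v\in V_{\e,\eta}}\dim\Hom(v,K)\,v\in\C V_{\e,\eta}.
\]
The {\em fusion algebra} $\mathcal F_{N\subset M}$ is $\bigoplus_{\e,\eta}\C V_{\e,\eta}$. The product $v\cdot w$ is $[v\otimes w]$ when the middle signs match and zero otherwise, and $v^*$ is the contragredient $\overline v$. By Frobenius reciprocity, $v\otimes w$ contains the trivial bimodule only if $w=\overline v$. See \cite{Bis97} for these facts.

We use the standard description of $P$ as the planar algebra of the bimodule ${}_NL^2(M)_M$. It concerns pictures in a disc only. For arbitrary finite index it is established in \cite[Theorem 5.4 and its proof]{DGG14a}, extending \cite[Theorem 4.2.1]{Jon99}.

\begin{thm}\label{dict}
For $k,l\in\N_{\e,\eta}$, drawing boxes with $k$ strings below and $l$ above identifies $P_{\eta\frac{k+l}{2}}$ with the intertwiner space $\Hom(H_{\eta k},H_{\eta l})$, in such a way that $P_{WU}=P_WP_U$, $P_{S\otimes T}=P_S\otimes P_T$, and the involution of $P_{\eta k}=\End(H_{\eta k})$ is the operator adjoint.
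\end{thm}

\noindent Here the identification for $k\ne l$ comes from the one for $k=l$ by bending strings, cups and caps being the duality maps of the bimodules. In particular, every intertwiner is the value of a tangle with one labelled disc.

\subsection{The affine category at zero level}
We recall the definitions of \cite{Gho11, DGG16}, drawing the annulus as the cylinder $C=[0,1]\times\R/\Z$ with its external boundary on the left.

Consider pictures made of $P$-labelled discs and strings in the interior of $C$, with a checker-board shading which is $\eta$ along the left boundary and $\e$ along the right. A $P$-labelled {\em $(\e0,\eta0)$-affine tangle} is such a picture up to {\em affine isotopy}, that is, up to a continuous family of homeomorphisms of $C$ which starts at the identity and fixes the boundary pointwise. Rotating a picture around $C$ does not change the affine tangle, because the rotation can be damped to the identity near the boundary, where the picture is empty.

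For $k\in\N_{\e,\eta}$ and $T\in\T_\eta(k,k)$, let $\Psi(T)$ be the affine tangle obtained by gluing the top of $T$ to its bottom. (This is $\Psi^k_{\e0,\eta0}(T)$ in \cite{DGG16}.) Every affine tangle has this form: draw it with small discs and polygonal strings, and cut along a generic horizontal segment.

The space $AP_{\e0,\eta0}$ of {\em affine morphisms} is the vector space with these affine tangles as a basis, modulo the relations
\begin{equation}\label{rel}
\sum_i c_i\Psi(T_i)=0\quad\text{whenever } k\in\N_{\e,\eta},\ T_i\in\T_\eta(k,k)\text{ and }\sum_ic_iP_{T_i}=0 .
\end{equation}
Thus $P_T\mapsto\Psi(T)$ defines linear maps $\psi:P_{\eta k}\to AP_{\e0,\eta0}$, $k\in\N_{\e,\eta}$, whose ranges span. Composition places two cylinders side by side. The involution reflects $C$ from left to right and replaces the labels by their adjoints. Consequently,
\begin{equation}\label{psi}
\psi(ab)=\psi(ba),\qquad \psi(x)\circ\psi(y)=\psi(x\otimes y),\qquad \psi(x)^*=\psi(\rho(x^*)),
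\end{equation}
for $a\in\Hom(H_{\eta k},H_{\eta l})$, $b\in\Hom(H_{\eta l},H_{\eta k})$, and $x,y$ in $P$ with matching shadings. The first identity is a rotation of $C$, and the second is the definition of composition. The third holds because a left-right reflection is a top-bottom reflection followed by a half turn.

\section{The algebra of affine morphisms at zero level}\label{mt}
Let $AP_{0,0}:=\bigoplus_{\e,\eta}AP_{\e0,\eta0}$. This is a $*$-algebra, the product of non-composable morphisms being zero.

\begin{thm}[Das, Ghosh and Gupta]\label{main}
For every finite index subfactor $N\subset M$ with planar algebra $P$, there is a $*$-algebra isomorphism $\lambda:AP_{0,0}\to\mathcal F_{N\subset M}$. It sends $\psi(p)$ to $[\Ran p]$ for every projection $p\in P_{\eta k}$.
\end{thm}

\subsection{A spanning set}
For each $v\in V_{\e,\eta}$, choose $k_v\in\N_{\e,\eta}$ and a projection $p_v\in P_{\eta k_v}$ with range isomorphic to $v$.

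\begin{lem}\label{span}
The elements $\psi(p_v)$, $v\in V_{\e,\eta}$, span $AP_{\e0,\eta0}$.
\end{lem}
\begin{proof}
Let $x\in P_{\eta k}$ with $k\in\N_{\e,\eta}$. Decomposing $H_{\eta k}$ into irreducibles $v_j$ gives finitely many intertwiners $u_j$ with $u_j^*u_j=p_{v_j}$ and $\sum_ju_ju_j^*=1$. By \eqref{psi},
\[
\psi(x)=\sum_j\psi(xu_ju_j^*)=\sum_j\psi(u_j^*xu_j),
\]
and $u_j^*xu_j\in\C p_{v_j}$ by Schur's lemma.
\end{proof}

\subsection{Unrolling an affine isotopy}
In this subsection, $k,l\in\N_{\e,\eta}$, $S\in\T_\eta(k,k)$ and $T\in\T_\eta(l,l)$.

\begin{lem}\label{unroll}
If $\Psi(S)=\Psi(T)$ as affine tangles, then for every sufficiently large $n$ there are $U\in\T_\eta(k,l)$ and $W\in\T_\eta(l,k)$ such that $S^n=WU$ and $T^n=UW$.
\end{lem}
\begin{proof}
The universal cover of $C$ is the strip $[0,1]\times\R$, with deck transformation $\tau(s,t)=(s,t+1)$. The two pictures lift to two-sided infinite stacks $\widetilde S$ and $\widetilde T$ of copies of $S$ and of $T$, separated by the segments $\alpha_i=[0,1]\times\{i\}$, $i\in\Z$. Lift an affine isotopy between the pictures to the strip, starting at the identity. It ends at an orientation preserving homeomorphism $h$ which fixes both edges, commutes with $\tau$ and carries $\widetilde T$ onto $\widetilde S$.

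Since $h(\alpha_0)$ is compact, there is an $m$ such that the arc $\beta:=h(\alpha_m)=\tau^mh(\alpha_0)$ lies in $[0,1]\times(0,n)$ for all large $n$. For such $n$, the arcs
\[
\alpha_0,\qquad\beta,\qquad\alpha_n,\qquad\tau^n\beta=h(\alpha_{m+n})
\]
are disjoint, join the two edges of the strip, and occur in this order from bottom to top (Figure \ref{fig}). They avoid the discs of $\widetilde S$ and cross its strings $k,l,k,l$ times respectively. For the second and fourth arcs, this holds because $h$ carries $\widetilde T$ onto $\widetilde S$.

The four arcs therefore cut three tangles out of $\widetilde S$. Call the lowest one $U$ and the middle one $W$. The highest is the translate of the lowest by $\tau^n$, so it is $U$ again. The part of $\widetilde S$ between $\alpha_0$ and $\alpha_n$ consists of $n$ copies of $S$, so $WU=S^n$. The part between $h(\alpha_m)$ and $h(\alpha_{m+n})$ is the image under $h$ of $n$ copies of $T$, so $UW=T^n$.
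\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[yscale=0.85]
\draw (0,-0.3)--(0,4);
\draw (3,-0.3)--(3,4);
\draw[dashed] (0,0)--(3,0) node[right]{$\alpha_0$};
\draw[dashed] (0,1) .. controls (1.6,2) and (1.4,0) .. (3,1) node[right]{$\beta$};
\draw[dashed] (0,2.4)--(3,2.4) node[right]{$\alpha_n$};
\draw[dashed] (0,3.4) .. controls (1.6,4.4) and (1.4,2.4) .. (3,3.4) node[right]{$\tau^n\beta$};
\node at (0.7,0.55) {$U$};
\node at (2.1,1.65) {$W$};
\node at (0.7,2.95) {$U$};
\draw[<->] (-0.4,0)--node[left]{$S^n$}(-0.4,2.4);
\draw[<->] (4.2,1)--node[right]{$T^n$}(4.2,3.4);
\end{tikzpicture}
\caption{Four disjoint cuts of the strip. Strings and discs are not shown.}\label{fig}
\end{figure}

For $v\in V_{\e,\eta}$ and $a\in\Hom(H_{\eta k},H_{\eta l})$, let $a_v:\Hom(v,H_{\eta k})\to\Hom(v,H_{\eta l})$ be composition with $a$. These are linear maps of finite dimensional spaces, and $(ba)_v=b_va_v$. With $\Tr$ the ordinary trace, define the linear map
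\[
\chi:P_{\eta k}\to\C V_{\e,\eta},\qquad \chi(x):=\sum_{v\in V_{\e,\eta}}\Tr(x_v)\,v .
\]
The sum is finite. As the trace of an idempotent matrix is its rank,
\begin{equation}\label{rank}
\chi(p)=[\Ran p]\quad\text{for every idempotent }p\in P_{\eta k}.
\end{equation}

\begin{cor}\label{inv}
If $\Psi(S)=\Psi(T)$ as affine tangles, then $\chi(P_S)=\chi(P_T)$.
\end{cor}
\begin{proof}
Fix $v$ and put $x=P_S$, $y=P_T$. By Lemma \ref{unroll} and cyclicity of the trace, there is $r\geq1$ such that $\Tr(x_v^n)=\Tr(y_v^n)$ for all $n\ge r$. By interpolation, there is a polynomial $f(z)$ divisible by $z^r$ with $f(\mu)=\mu$ for every non-zero eigenvalue $\mu$ of $x_v$ or $y_v$. Since also $f(0)=0$, we get
\[
\Tr(x_v)=\Tr f(x_v)=\Tr f(y_v)=\Tr(y_v).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Corollary \ref{inv}, $\Psi(T)\mapsto\chi(P_T)$ is a well-defined function on affine tangles. Its linear extension respects the relations \eqref{rel}, because $\chi$ is linear. We obtain a linear map $\lambda:AP_{0,0}\to\mathcal F_{N\subset M}$ with $\lambda\circ\psi=\chi$. By \eqref{rank}, it has the stated value on projections. In particular, it sends the spanning family $(\psi(p_v))_v$ of Lemma \ref{span} to the basis $(v)_v$, so it is bijective.

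For $v\in V_{\eta,\nu}$ and $w\in V_{\e,\eta}$, equations \eqref{psi} and \eqref{rank} give
\[
\lambda\big(\psi(p_v)\circ\psi(p_w)\big)=\chi(p_v\otimes p_w)=[v\otimes w]=v\cdot w .
\]
Hence $\lambda$ is multiplicative.

Finally, let $v\in V_{\e,\eta}$ and $q=\rho(p_v)$. Since $\rho$ is an anti-isomorphism, $q$ is a minimal idempotent. Its range is thus an irreducible $w\in V_{\eta,\e}$, and $\lambda(\psi(p_v)^*)=\chi(q)=w$ by \eqref{psi} and \eqref{rank}. Let $c:H_{\eta0}\to H_{\eta k_v}\otimes H_{\e k_v}$ be the value of $k_v$ nested cups. Sliding $q$ around the cups turns it into $p_v$, so
\[
(p_v\otimes q)\,c=(p_v\otimes1)\,c .
\]
The right side is $p_v$ with its lower strings bent upwards, so it is non-zero. Therefore $v\otimes w$ contains the trivial bimodule, and $w=\overline v$. Thus $\lambda(\psi(p_v)^*)=v^*$, and $\lambda$ preserves the involution.\qed

\bigskip
\begin{center}{\bf A question.}\end{center}

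The proof uses the absence of boundary strings: it is this that keeps all the powers $P_{S^n}$ in one finite dimensional algebra. At higher levels, the number of strings on the sides of $S^n$ grows with $n$, and the interpolation in Corollary \ref{inv} is no longer available. Can unrolling nevertheless be used to describe the spaces $AP_{\e k,\eta l}$ studied in \cite{DGG14b}?

\end{document}
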